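# Cutting rigid quiver Grassmannians into affine spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, over any field, every quiver Grassmannian of a rigid representation is piecewise isomorphic to a disjoint union of affine spaces. Rationality is the top-dimensional part of this statement. We also construct affine pavings for all complex preprojective and preinjective representations of every connected acyclic quiver other than a wild tree with three leaves.

## 1. Introduction

Let $M$ be a finite-dimensional representation of a finite quiver $Q$ over a field $k$. The quiver Grassmannian $\mathrm{Gr}_e(M)$ parametrizes its subrepresentations of dimension vector $e$. We call $M$ *rigid* if $\mathrm{Ext}^1(M,M)=0$. The support of a rigid representation has no oriented cycles, so we assume that $Q$ is acyclic.

A variety is *paved* if it has a finite filtration by closed subsets whose successive differences are affine spaces. We say that $M$ *has property* (C) if all $\mathrm{Gr}_e(M)$ are paved.

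### Previous results

For rigid $M$, the best results I know are the following.

* A nonempty $\mathrm{Gr}_e(M)$ is smooth and geometrically irreducible [CR, Wo, CEFR].
* Its odd cohomology vanishes [Na, Qi], it has polynomial point count [Qi, CEFR], and its cycle map is an isomorphism [CEFR].
* The main theorem of Franzen [Fr] states that it is rational when $k$ is algebraically closed.
* Cerulli Irelli, Esposito, Franzen and Reineke conjecture that $M$ has (C) [CEFR]. This is known for quivers of finite or affine type [CEFR], for generalized Kronecker quivers (Rupel and Weist [RW]), and for certain representations of trees [Lo].

### New results

Two varieties are *piecewise isomorphic* if they have finite partitions into locally closed subsets $X_1,\dots,X_m$ and $Y_1,\dots,Y_m$ with $X_i\cong Y_i$.

**Theorem A.** *Let $k$ be any field, let $M$ be rigid, and suppose $X=\mathrm{Gr}_e(M)$ is nonempty. Then $X$ is piecewise isomorphic over $k$ to a disjoint union of affine spaces, in which $\mathbb A^i$ occurs $b_{2i}(X)$ times. In particular, $X$ is rational over $k$.*

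Here $b_j$ denotes the $\ell$-adic Betti number. Rationality describes a dense open subset of $X$, whereas Theorem A accounts for all of $X$. It also gives $[X]=\sum b_{2i}\mathbb L^i$ in the unlocalized Grothendieck ring of varieties. In general, piecewise isomorphism is strictly stronger than equality in that ring [Bo].

**Theorem B.** *Let $k=\mathbb C$. Suppose $Q$ is connected and is not a tree with at most three leaves. Then $\tau^mN$ has* (C) *for every $m\in\mathbb Z$ and every indecomposable $N$ that is projective, injective or simple.*

*Consequently, all preprojective and all preinjective representations of a connected acyclic quiver have* (C), *except possibly when the quiver is a wild tree with exactly three leaves.*

Here $\tau$ is the Auslander–Reiten translation. Theorem B extends the Rupel–Weist theorem from two vertices to any number. I do not prove the full conjecture: in Theorem A, the pieces of $X$ may have to be reassembled to form the affine spaces.

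We do not use the main theorem of [Fr], because the proof in its arXiv version has a gap. Section 5 there forgets a leaf $l$ and considers a bundle of Grassmannians of $(e_l-r)$-planes, where $r$ is a generic rank. This bundle is empty when $e_l<r$. For example, if $M=(k^3\twoheadrightarrow k^2)$ and $e=(2,1)$, the forgetful map is the inclusion of a line in $\mathbb P^2$. Theorem A thus also supplies a complete proof of rationality.

### Method

For Theorem A we tilt the heart of the derived category until $M$ becomes simple. Each tilt changes the Grassmannians by a Grassmannian flip. Our comparison of the two sides follows Derksen, Weyman and Zelevinsky [DWZ]; for sinks and sources see [Wo, Fe]. Two further ingredients are needed: a vanishing condition that survives each tilt (§3), and a way of choosing the tilts from the Weyl group so that the process terminates (§4).

Theorem B builds on the covering technique and the truncated preprojectives of [RW].

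## 2. Preliminaries

Varieties are reduced and may be reducible. Locally closed subsets carry the reduced structure.

We write $[X]$ for the class of a variety, or of a constructible set, in the **semiring** of piecewise isomorphism classes. Put $\mathbb L=[\mathbb A^1]$. A Grassmann bundle of $j$-planes in a rank $a$ vector bundle over $Z$ has class $\binom aj_{\mathbb L}[Z]$. The Gaussian binomial coefficient is monic of degree $j(a-j)$ for $0\le j\le a$, and is zero otherwise.

**Lemma 2.1.** *Suppose $Y$ contains $\mathbb A^n$ as a locally closed subset, and $a<n$. If $[X]+\mathbb L^a=[Y]+\mathbb L^a$, then $[X]=[Y]$.*

*Proof.* A piecewise isomorphism $X\sqcup\mathbb A^a\to Y\sqcup\mathbb A^a$ sends $\mathbb A^a$ onto $W_1\sqcup W_2$, with $W_1\subset Y$ and $W_2\subset\mathbb A^a$. Thus
$$[W_1]+[W_2]=\mathbb L^a,\qquad [X]=[Y\setminus W_1]+[\mathbb A^a\setminus W_2].$$
It suffices to embed $W_2$ piecewise in $\mathbb A^n\setminus W_1$. Indeed, then $[Y\setminus W_1]=c+[W_2]$ for some $c$, and $[X]=c+\mathbb L^a=[Y]$.

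We embed the irreducible locally closed pieces $V$ of $W_2$ one at a time. Let $H\subset\mathbb A^n$ be a hypersurface containing $W_1\cap\mathbb A^n$ and all images chosen so far.

If $k$ is infinite, some translate of $V\times\{0\}$ is not contained in $H$. If $k$ is finite and $\dim V>0$, choose a coordinate function $y$ on $V$ that is transcendental over $k$. Consider the embeddings
$$x\mapsto\big(x_1+f_1(z),\dots,x_a+f_a(z),f_{a+1}(z),\dots,f_{n-1}(z),z\big),$$
where $z=y^r$, $r\ge1$, and $f_i\in k[t]$. Each coordinate, starting with the last, can be chosen from an infinite subset of $k(V)$. So one of these embeddings has image not contained in $H$.

In both cases a dense open subset of $V$ embeds in $\mathbb A^n\setminus H$, and we continue with its complement. This finishes the proof for infinite $k$.

For finite $k$, finitely many closed points may remain. Let $N_r$ count closed points of degree $r$. Then
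$$N_r(\mathbb A^n\setminus W_1)\ge N_r(\mathbb A^a)-N_r(W_1)=N_r(W_2).$$
The embeddings already chosen use equally many such points on both sides, so there is room for the remaining ones. ∎

Say that a class $x$ has **type $n$** if
$$x+R(\mathbb L)=\mathbb L^n+R'(\mathbb L)$$
for some $R,R'\in\mathbb N[t]$ of degree less than $n$, where zero polynomials are allowed. Multiplying and adding such equations gives two rules.

* **(T1)** If $x$ has type $n$ and $g\in\mathbb N[t]$ is monic of degree $m$, then $g(\mathbb L)x$ has type $n+m$.
* **(T2)** If $y$ has type $m<n$, then $x$ has type $n$ if and only if $x+y$ does.

**Lemma 2.2.** *Let $X$ be smooth and projective.*

1. *If $[X]+R(\mathbb L)=R''(\mathbb L)$ with $R,R''\in\mathbb N[t]$, then $R''-R=\sum b_{2i}(X)t^i$.*
2. *If $[X]$ has type $n$, then $[X]=\sum b_{2i}(X)\mathbb L^i$.*

*Proof.* Spread out $X$ and the piecewise isomorphism over a finitely generated subring of $k$, and specialize to a finite field $\mathbb F_q$. We obtain a smooth projective variety with the same Betti numbers and with $(R''-R)(q^r)$ points over each $\mathbb F_{q^r}$. The Weil conjectures [De] give (1).

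For (2), put $F=t^n+R'-R$. By (1) its coefficients are the $b_{2i}$, so it lies in $\mathbb N[t]$. Hence $[X]+R(\mathbb L)=F(\mathbb L)+R(\mathbb L)$. Since $F$ contains $t^n$, Lemma 2.1 cancels the monomials of $R$ one at a time. ∎

The next lemma is a form of the reduction theorems of [CEFR, §3].

**Lemma 2.3.** *Let $\xi:0\to Y\to S\xrightarrow{p}S'\to0$ be an exact sequence of representations whose class spans $\mathrm{Ext}^1(S',Y)$, which may be zero. Then the stratum*
$$\{G\in\mathrm{Gr}_{f+g}(S):\underline{\dim}\,p(G)=g\}$$
*is, via $G\mapsto(G\cap Y,p(G))$, a torsor under a vector bundle over the open set*
$$\{(V,U)\in\mathrm{Gr}_f(Y)\times\mathrm{Gr}_g(S'):\mathrm{Ext}^1(U,Y/V)=0\}.$$

*Proof.* Split $\xi$ at each vertex. The fibre over $(V,U)$ is the solution set of an equation $\Phi(h)=\bar\xi$. Here
$$\Phi:\bigoplus_i\mathrm{Hom}_k(U_i,Y_i/V_i)\to\bigoplus_{i\to j}\mathrm{Hom}_k(U_i,Y_j/V_j)$$
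is the standard map with cokernel $\mathrm{Ext}^1(U,Y/V)$, and $\bar\xi$ represents the image of $\xi$. Since $kQ$ is hereditary, $\bar\xi$ spans this cokernel. So the equation is solvable exactly where $\Phi$ is surjective. There its solutions form a torsor under the vector bundle $\ker\Phi$. ∎

## 3. Tilts and flips

Let $\mathcal D=D^b(\mathrm{mod}\,kQ)$ and write $\mathrm{Hom}^n(X,Y)=\mathrm{Hom}(X,Y[n])$. Let $\chi$ be the Euler form on $K_0(\mathcal D)=\mathbb Z^{Q_0}$. It is unimodular.

An object $P$ is *silting* if it generates $\mathcal D$ as a thick subcategory and $\mathrm{Hom}^{>0}(P,P)=0$. We take $P=\bigoplus P_i$ with pairwise nonisomorphic indecomposable summands. We use the following facts from [AI, §2] and [KY, §§4–5].

* The category $\mathcal B=\{X:\mathrm{Hom}^n(P,X)=0\text{ for }n\ne0\}$ is the heart of a bounded t-structure. The functor $\mathrm{Hom}(P,-)$ identifies it with $\mathrm{mod}\,\mathrm{End}(P)$.
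* The classes $[P_i]$ form a basis of $K_0(\mathcal D)$. So do the classes of the corresponding simple objects $B_i\in\mathcal B$.
* Each summand can be mutated in either direction. A mutation relates silting objects $P=\bar P\oplus P_s$ and $P'=\bar P\oplus P'_s$ by a triangle
$$P_s\to\bigoplus_{i\ne s}P_i^{m_i}\to P'_s\to P_s[1],\tag{1}$$
whose first and second maps are left and right $\mathrm{add}\,\bar P$-approximations, respectively. A given silting object with a chosen summand can play the role of either $P$ or $P'$.

All hearts below are of this kind. Unimodularity gives $\chi(P_i,B_j)=\delta_{ij}$, so $\mathrm{End}(B_i)=k$. For $X\in\mathcal B$ put $X_i=\mathrm{Hom}(P_i,X)$. Its dimension is the multiplicity of $B_i$ in $X$. These constructions commute with field extension. Statements about all subobjects or quotients are understood over $\bar k$.

**Definition.** An object $M\in\mathcal B$ is **unobstructed in $\mathcal B$** if $\mathrm{Hom}^{>0}(U,N)=0$ for every subobject $U$ and every quotient $N$ of $M$. We do not require $N=M/U$.

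A rigid representation is unobstructed in $\mathrm{mod}\,kQ$, because $\mathrm{Ext}^1(M,M)$ surjects onto $\mathrm{Ext}^1(U,N)$.

A subquotient $C$ of $M$ is both the cokernel of an inclusion of subobjects and the kernel of a surjection of quotients. So for unobstructed $M$, and $U,N$ as above,
$$\mathrm{Hom}^n(U,C)=0=\mathrm{Hom}^n(C,N)\qquad(n\ge2).\tag{2}$$

Put $d=[M]$. Let $\mathrm{Gr}^{\mathcal B}_e(M)$ be the projective scheme of subobjects of class $e$, viewed as $\mathrm{End}(P)$-submodules. As for any Quot scheme, its tangent space at $U$ is $\mathrm{Hom}(U,M/U)$, and obstructions lie in $\mathrm{Ext}^1(U,M/U)$. If $M$ is unobstructed, it is therefore empty or smooth of pure dimension
$$n(e)=\chi(e,d-e).$$

Now let $\mathcal B,\mathcal B'$ be the hearts of $P,P'$ in (1). Put $B=B_s$ and $\beta=[B]$. We denote this situation by $\mathcal B\xrightarrow{B}\mathcal B'$.

**Lemma 3.1.**

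1. *The simple object of $\mathcal B'$ at $s$ is $B[1]$. The others have classes $[B_i]+m_i\beta$.*
2. *We have*
$$\mathcal B\cap\mathcal B'=\{X\in\mathcal B:\mathrm{Hom}(X,B)=0\}=\{X\in\mathcal B':\mathrm{Hom}(B[1],X)=0\}.$$
*For such $X$, with $X'_s=\mathrm{Hom}(P'_s,X)$, there is a natural exact sequence*
$$0\to X'_s\xrightarrow{\iota}X^\sharp\xrightarrow{\pi}X_s\to0,\qquad X^\sharp=\bigoplus_{i\ne s}X_i^{m_i}.$$

*Proof.* Applying $\mathrm{Hom}(-,B)$ to (1) identifies $B[1]$. The other classes follow by computing the basis dual to the summands of $P'$.

Now apply $\mathrm{Hom}(-,X)$ to (1). An object $X\in\mathcal B$ lies in $\mathcal B'$ exactly when $\pi$ is surjective. By the approximation property, $\operatorname{coker}\pi$ is the largest quotient of $X$ supported at $s$. Similarly, $X\in\mathcal B'$ lies in $\mathcal B$ exactly when $\iota$ is injective, and $\ker\iota$ is its largest subobject supported at $s$. ∎

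**Proposition 3.2.** *Let $\mathcal B\xrightarrow{B}\mathcal B'$ with $\mathrm{Hom}^{>0}(B,B)=0$, and let $M\in\mathcal B\cap\mathcal B'$. Assume one of the following:*

* (i) *$M$ is unobstructed in $\mathcal B$ and $\mathrm{Hom}(B,M)\ne0$;*
* (ii) *$M$ is unobstructed in $\mathcal B'$ and $\mathrm{Hom}(M,B[1])\ne0$.*

*Then $M$ is unobstructed in both hearts. Moreover, put $a(f)=\chi(\beta,d-f)$ and $b(f)=-\chi(f,\beta)$. There are open subsets $Z_f\subset\mathrm{Gr}^{\mathcal B}_f(M)$, empty unless $a(f),b(f)\ge0$, such that*
$$[\mathrm{Gr}^{\mathcal B}_e(M)]=\sum_{j\ge0}\binom{a(e-j\beta)}{j}_{\mathbb L}[Z_{e-j\beta}],\tag{3}$$
$$[\mathrm{Gr}^{\mathcal B'}_e(M)]=\sum_{j\ge0}\binom{b(e-j\beta)}{j}_{\mathbb L}[Z_{e-j\beta}].\tag{4}$$

*Proof.* Call a triangle $U^0\to M\to N^0\to U^0[1]$ *common* if $U^0,N^0\in\mathcal B\cap\mathcal B'$. It is then a short exact sequence in both hearts. By Lemma 3.1, a short exact sequence $U\to M\to N$ in $\mathcal B$ is common exactly when $\mathrm{Hom}(U,B)=0$. One in $\mathcal B'$ is common exactly when $\mathrm{Hom}(B[1],N)=0$.

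*Step 1: vanishing.* For $U^0$ and $N^0$ taken from any two common triangles,
$$\mathrm{Hom}^{>0}(U^0,N^0)=\mathrm{Hom}^{>0}(B,N^0)=\mathrm{Hom}^{>0}(U^0,B[1])=0.\tag{5}$$
The first vanishing holds by hypothesis. In case (i), $B$ is a subobject of $M$. This gives the second vanishing, and (2) gives the third. In case (ii), $B[1]$ is a quotient of $M$. This gives the third, and (2) gives the second.

*Step 2: unobstructedness.* Let $U\subset M$ in $\mathcal B$, with quotient $N$. Let $U^0\subset U$ be generated by the spaces $U_i$ with $i\ne s$. Then $U^0$ is common. Since $B$ has no self-extensions, for some $j$ there are exact sequences in $\mathcal B$
$$0\to U^0\to U\to B^j\to0,\qquad 0\to B^j\to N^0\to N\to0.$$

Next let $U\subset M$ in $\mathcal B'$, with quotient $N$. Let $U^0\supset U$ be the largest subobject with the same spaces at all $i\ne s$. Then $U^0$ is common, and there are exact sequences in $\mathcal B'$
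$$0\to U\to U^0\to B[1]^j\to0,\qquad 0\to B[1]^j\to N\to N^0\to0.$$

So in either heart, every subobject is an extension in $\mathcal D$ of some $U^0$ and copies of $B$, in one order or the other. Likewise every quotient is an extension of some $N^0$ and copies of $B[1]$. By (5) and $\mathrm{Hom}^{>0}(B,B[1])=0$, the object $M$ is unobstructed in both hearts. Note that $[U^0]=[U]-j\beta$ in both cases.

*Step 3: the strata.* The common subobjects of class $f$ form open subsets of the two Grassmannians. They are given respectively by
$$U_s=\pi(U^\sharp)\qquad\text{and}\qquad U'_s=\iota^{-1}(U^\sharp).$$
Both sets parametrize the same triangles, with the same $U_i$ for $i\ne s$. On them, the displayed images and preimages have constant dimension. The formulas therefore define mutually inverse morphisms. Call this variety $Z_f$.

Stratify each Grassmannian of class $e$ by the integer $j$ of Step 2, and put $f=e-j\beta$. By constancy of rank, $U\mapsto U^0$ is a morphism from the $j$-th stratum to $Z_f$.

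In $\mathcal B$, recovering $U$ from $U^0$ amounts to choosing a $j$-dimensional subspace of $\mathrm{Hom}(B,N^0)$. In $\mathcal B'$, it amounts to choosing one in $\mathrm{Hom}(U^0,B[1])$. Negative Homs vanish within a heart, so by (5) these spaces have dimensions $a(f)$ and $b(f)$. They are kernels of maps of vector bundles on $Z_f$, and having constant dimension they form vector bundles. The strata are the associated Grassmann bundles. This proves (3) and (4). ∎

Call $M$ **good in $\mathcal B$** if it is unobstructed and every nonempty $\mathrm{Gr}^{\mathcal B}_e(M)$ has type $n(e)$.

**Corollary 3.3.** *Under the hypotheses of Proposition 3.2, $M$ is good in $\mathcal B$ if and only if it is good in $\mathcal B'$.*

*Proof.* We show that each condition is equivalent to

> (Z) Every nonempty $Z_f$ has type $n(f)$.

Put $f=e-j\beta$. Since $\chi(\beta,\beta)=1$,
$$a(f)=a(e)+j,\qquad b(f)=b(e)+j,\qquad n(e)=n(f)+j\big(a(f)+b(f)-j\big).$$
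Thus the $j$-th term of (3), if nonzero, has dimension $n(e)-j\,b(f)\le n(e)$.

At most one nonzero term has dimension $n(e)$. If $b(e)\ge0$, only $j=0$ is possible. If $b(e)<0$, then $Z_e$ is empty and only $j=-b(e)$ is possible. When $\mathrm{Gr}^{\mathcal B}_e(M)$ is nonempty it has dimension $n(e)$, so there is exactly one such term. Hence (Z) implies that $M$ is good in $\mathcal B$, by (T1) and (T2).

Conversely, let $M$ be good in $\mathcal B$. We prove (Z) by induction on $n(e)$. If $Z_e\ne\emptyset$, then $b(e)\ge0$. Each nonzero term of (3) with $j>0$ therefore has dimension less than $n(e)$, and in particular $n(f)<n(e)$. By induction and (T1), these terms have types less than $n(e)$. By (T2), $Z_e$ has type $n(e)$.

The argument for $\mathcal B'$ uses (4), with $a$ and $b$ interchanged. ∎

## 4. Proof of Theorem A

Put $(x,y)=\chi(x,y)+\chi(y,x)$. Let $\alpha_i$ be the simple roots and $s_i$ the simple reflections. We use three standard facts [Ka].

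* The dimension vector of an indecomposable representation over $\bar k$ is a positive root.
* Every root $\alpha$ satisfies $\chi(\alpha,\alpha)\le1$.
* The reflection $s_i$ permutes the positive roots other than $\alpha_i$.

Every indecomposable object of $\mathcal D$ is a shift of a module. Hence the class of a simple object in any of our hearts is a root.

**Proposition 4.1.** *Let $M$ be an indecomposable rigid representation. There are hearts $\mathcal B_0=\mathrm{mod}\,kQ,\mathcal B_1,\dots,\mathcal B_h$ containing $M$, with $M$ simple in $\mathcal B_h$, such that any two consecutive hearts are equal or satisfy the hypotheses of Proposition 3.2 in one of the two orders.*

*Proof.* By Bongartz's lemma, $M$ is a summand of a tilting module, which is a silting object. By §3, the local algebra $\mathrm{End}(M)$ has residue field $k$. So $M$ remains indecomposable over $\bar k$, and $d=[M]$ is a root. Therefore $\dim\mathrm{End}(M)=\chi(d,d)=1$.

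Set $w_0=1$. As long as the positive root $w_td$ is not simple, choose $i$ with $(w_td,\alpha_i)>0$ and put $w_{t+1}=s_iw_t$. Such an $i$ exists because $(w_td,w_td)=2$. The root $w_{t+1}d$ is positive of smaller height. So $w_hd$ is a simple root for some $h$.

We construct $\mathcal B_t$ so that $M$ is unobstructed in it and the following holds:

> $(*)$ For every composition factor $C$ of $M$ in $\mathcal B_t$, the root $w_t[C]$ is positive.

This is true for $t=0$. Let $t<h$, write $w_{t+1}=s_iw_t$, and put $\beta=w_t^{-1}\alpha_i$. If no composition factor has class $\beta$, take $\mathcal B_{t+1}=\mathcal B_t$. Then $(*)$ persists.

Otherwise let $B$ be the composition factor of class $\beta$. It is a shift of a module, with $\mathrm{End}(B)=k$ and $\chi(\beta,\beta)=1$. So $\mathrm{Hom}^{>0}(B,B)=0$. Moreover,
$$\chi(B,M)+\chi(M,B)=(w_td,\alpha_i)>0.$$
By (2), only degrees $0$ and $1$ contribute to these Euler characteristics. Hence $\mathrm{Hom}(B,M)\ne0$ or $\mathrm{Hom}(M,B)\ne0$.

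These cannot both hold. Otherwise a nonzero composite $M\to B\to M$ would be invertible, giving $w_td=\alpha_i$, contrary to $t<h$.

If $\mathrm{Hom}(B,M)\ne0$, take $\mathcal B_t\xrightarrow{B}\mathcal B_{t+1}$. If $\mathrm{Hom}(M,B)\ne0$, take $\mathcal B_{t+1}\xrightarrow{B[-1]}\mathcal B_t$. In either case $M\in\mathcal B_{t+1}$ by Lemma 3.1. Hypothesis (i) or (ii) of Proposition 3.2 holds, so $M$ is unobstructed in $\mathcal B_{t+1}$.

It remains to check $(*)$. The multiplicities of $M$ at the unmutated indices are unchanged. By Lemma 3.1, in both cases every new composition factor has class $-\beta$ or $[C]+m\beta$, where $C\ne B$ is an old composition factor and $m\ge0$. We have $w_{t+1}(-\beta)=\alpha_i$. The root
$$w_t([C]+m\beta)=w_t[C]+m\alpha_i$$
is positive. It differs from $\alpha_i$ because $[C]$ and $\beta$ are linearly independent. So it stays positive under $s_i$, and $(*)$ holds for $t+1$.

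Finally, $(*)$ writes the simple root $w_hd$ as a sum of positive roots, one for each composition factor of $M$ in $\mathcal B_h$. There can be only one summand, so $M$ is simple in $\mathcal B_h$. ∎

*Proof of Theorem A.* Suppose first that $M$ is indecomposable. In $\mathcal B_h$, its nonempty Grassmannians are the points with $e=0$ and $e=d$, for which $n(e)=0$. So $M$ is good in $\mathcal B_h$. By Corollary 3.3 it is good in $\mathrm{mod}\,kQ$. Lemma 2.2 now gives
$$[\mathrm{Gr}_e(M)]=\sum_i b_{2i}\mathbb L^i.$$

If $M=M'\oplus M''$ is rigid, Lemma 2.3 writes $[\mathrm{Gr}_e(M)]$ as a sum of terms $\mathbb L^c[\mathrm{Gr}_f(M')][\mathrm{Gr}_g(M'')]$. By induction it lies in $\mathbb N[\mathbb L]$. Lemma 2.2(1) identifies the coefficients.

Since $\mathrm{Gr}_e(M)$ is irreducible, the piecewise isomorphism identifies a dense open subset of it with an open subset of an affine space. So it is rational over $k$. ∎

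## 5. Proof of Theorem B

Now $k=\mathbb C$, and $Q$ is connected and not a tree with at most three leaves.

### 5.1. Relative pavings

Call a surjection of representations $p:S\to S'$ **cellular** if
$$\{G\in\mathrm{Gr}_e(S):p(G)\in C\}$$
is paved for every $e$ and every paved locally closed subset $C$ of any $\mathrm{Gr}_g(S')$.

For a submodule $Z\subset S$, write $Z\trianglelefteq S$ if $\mathrm{Gr}_e(S)\setminus\mathrm{Gr}_e(Z)$ is paved for all $e$. We have the following rules.

* **(C1)** The relation $\trianglelefteq$ is transitive, and $0\trianglelefteq S$ if and only if $S$ has (C).
* **(C2)** Composites of cellular surjections are cellular.
* **(C3)** Let $p:S\to S'$ be cellular. If $S'$ has (C), so does $S$. If $Z'\trianglelefteq S'$, then $p^{-1}(Z')\trianglelefteq S$.
* **(C4)** If $F$ has (C) and $\mathrm{Ext}^1(S',F)=0$, then the projection $F\oplus S'\to S'$ is cellular.

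Rule (C1) holds because $\mathrm{Gr}_e(Z)$ is closed in $\mathrm{Gr}_e(S)$. For (C2) and (C3), filter by the semicontinuous function $G\mapsto\underline{\dim}\,p(G)$. Rule (C4) follows from Lemma 2.3, because a torsor under a vector bundle over an affine space is an affine space, by the Quillen–Suslin theorem.

### 5.2. The universal cover

Let $\Gamma$ be the universal cover of $Q$. It is a locally finite tree. Push-down of representations is compatible with almost split sequences [Ga].

We use the following reduction from [RW, §4]: *if an indecomposable rigid representation of $Q$ has a lift to $\Gamma$ with* (C), *then it has* (C). It follows by iterating the Białynicki-Birula decomposition. So we work on $\Gamma$.

An edge from $x$ to a neighbour $y$ is an **arm at $x$** if the part of $\Gamma$ beyond it is a finite path with endpoint $y$, possibly just $y$. Orientations are ignored here. Our hypothesis on $Q$ gives:

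> **(H)** At a vertex with at most three edges, not all the edges are arms.

Let $\mathcal P$ be the set of modules $\tau^{-m}P_x$ with $m\ge0$, where $P_x$ now denotes the indecomposable projective at $x$. We use standard Auslander–Reiten theory [ARS], including left exactness of $\tau$ and the formulas
$$\mathrm{Ext}^1(U,V)^*\cong\mathrm{Hom}(V,\tau U)\cong\mathrm{Hom}(\tau^{-1}V,U).$$

Since $Q$ is not Dynkin, no member of $\mathcal P$ is injective. Each member has finitely many predecessors in the Auslander–Reiten quiver, and there are no cycles. We can therefore argue by induction on predecessors.

For $X=\tau^{-m}P_x$, write the sink map as $\bigoplus_{i\in I}Y_i\to X$, with $Y_i\in\mathcal P$. If $X$ is projective, this map is injective and $X$ is *thin*: its dimensions are at most one. Otherwise $I$ is the set of edges at $x$, and we have the almost split sequence
$$0\to W\to\bigoplus_{i\in I}Y_i\to X\to0,\qquad W=\tau X.\tag{6}$$

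A path $X_0\to X_1\to\cdots$ of irreducible maps is *sectional* if $X_j\not\cong\tau X_{j+2}$ for all $j$. We use two more facts.

* **(P1)** The modules with a sectional path to $X$ lie on a slice. Thus $\mathrm{Ext}^1$ vanishes between any two of them. Since $\Gamma$ is a tree, $\mathrm{Hom}(Z,Z')$ for two such modules is one-dimensional if $Z'$ lies on the sectional path from $Z$ to $X$, and is zero otherwise.
* **(P2)** In any exact sequence $0\to W\to E_1\oplus E_2\to X\to0$, the maps $W\to E_2$ and $E_1\to X$ have isomorphic kernels and isomorphic cokernels. The isomorphism of kernels is induced by $W\to E_1$.

Call $J\subset I$ **admissible** if $\bigoplus_{j\in J}Y_j\to X$ is injective.

A **sectional submodule** of $X$ *through $Y_i$* is the source $Z$ of a sectional path of injective irreducible maps $Z\to\dots\to Y_i\to X$. We allow $Z=Y_i$.

A **standard submodule** of $X$ is one of the form $Z=\bigoplus_{j\in J}Z_j$, where $J$ is admissible and each $Z_j$ is zero or sectional through $Y_j$.

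**Lemma 5.1.** *Let $X\in\mathcal P$ be nonprojective, and put $K_i=\ker(W\to Y_i)$ in* (6).

1. *If $K_i\ne0$, then $i$ is an arm, and $K_i$ is a sectional submodule of $W$ through $\tau Y_i$.*
2. *If $K_i,K_j\ne0$ and $i\ne j$, then $\tau Y_i\oplus\tau Y_j\to W$ is injective.*
3. *A subset $J\subset I$ is admissible if its complement is neither empty nor a single arm.*

*Proof.* We prove the three statements together by induction on $X$.

Suppose $K_i\ne0$. Then $Y_i$ is not projective. By (3) for $Y_i$, the edges other than $i$ at its vertex form the empty set or a single arm. So $i$ is an arm at $x$.

By (H), removing one or two arms from the edges at $x$ leaves a set that is neither empty nor a single arm. Applying (3) to $W$ proves (2), and also shows that $\tau Y_i\to W$ is injective. If $W$ is projective, both conclusions are automatic.

The almost split sequence ending in $Y_i$ is
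$$0\to\tau Y_i\to W\oplus E\to Y_i\to0,$$
with $E$ zero or indecomposable. By (P2), $K_i=\ker(\tau Y_i\to E)$ inside $W$. If $E=0$, this is $\tau Y_i$. Otherwise, by induction, it is a sectional submodule of $\tau Y_i$ through $\tau E$. Since $\tau E\not\cong\tau W$, the path continues sectionally to $W$. This proves (1).

By (1) and (2), $K_i\cap K_j=0$ for $i\ne j$, and $K_i=0$ unless $i$ is an arm. Statement (3) follows from (P2). ∎

### 5.3. The induction

**Proposition 5.2.** *Let $X\in\mathcal P$, and let $Z=\bigoplus_{j\in J}Z_j$ be a standard submodule.*

* (a) *For $i\in J$, the surjection $X/Z\to X/(Z+Y_i)$ is cellular.*
* (b) *The module $X/Z$ has* (C).
* (c) *For $i\in J$ we have $Y_i\trianglelefteq X$. If $Z_i=Y_i$, then also $Z/Y_i\trianglelefteq X/Y_i$.*

*Proof.* If $X$ is projective, it is thin and all the Grassmannians involved are points or empty. So assume that $X$ is nonprojective and that the proposition holds for its predecessors. Put $W=\tau X$.

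**(a)** We may assume $Z_i\ne Y_i$. Put
$$Z'=Z+Y_i,\qquad S'=X/Z',\qquad A=Y_i/Z_i.$$
The submodule $Z_i$ is standard in $Y_i$, so $A$ has (C) by induction. By (P1),
$$\mathrm{Ext}^1(S',Y_i)\cong\mathrm{Hom}(Z',Y_i),$$
and this space is one-dimensional, spanned by the projection. It surjects onto $\mathrm{Ext}^1(S',A)$. So the latter is spanned by the class of
$$0\to A\to X/Z\to S'\to0.$$
By Lemma 2.3, we must examine the pairs $V\subset A$, $U\subset S'$ with $\mathrm{Ext}^1(U,A/V)=0$.

*Suppose $U\ne S'$.* The almost split sequence starting at $Y_i$ gives, by (P2), a surjection
$$\tau^{-1}Y_i\twoheadrightarrow X/Y_i\twoheadrightarrow S'.$$
It spans the one-dimensional space $\mathrm{Hom}(\tau^{-1}Y_i,S')$. Hence $\mathrm{Hom}(\tau^{-1}Y_i,U)=0$, so $\mathrm{Ext}^1(U,Y_i)=0$. Thus $\mathrm{Ext}^1(U,A/V)=0$ for every $V$. The preimage of a paved set $C$ of such $U$ is a torsor over $\mathrm{Gr}_f(A)\times C$, and is paved.

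*Suppose $U=S'$.* It suffices to pave
$$\Omega=\{V\in\mathrm{Gr}_f(A):\mathrm{Hom}(A/V,\tau S')=0\}.$$
If $Y_i$ is projective, then $A$ is thin and there is nothing to prove. Assume it is not.

By left exactness, $\tau Z'\subset W$ and $W/\tau Z'\hookrightarrow\tau S'$. The submodule $\tau Z'$ is standard in $W$, with $\tau Y_i$ as one of its components. Indeed, projective summands of $Z'$ disappear. A sectional path of injections starting at a nonprojective module contains no projective, so $\tau$ carries it to another such path. In particular, $\tau Z'\ne W$.

Write the almost split sequence ending in $Y_i$ as
$$0\to\tau Y_i\to W\oplus R\to Y_i\to0.$$
Since $\tau Y_i\to W$ is injective, (P2) shows that $R\to Y_i$ is injective and $Y_i/R\cong W/\tau Y_i$. If $Z_i\ne0$, its sectional path to $X$ does not pass through $W$, so it reaches $Y_i$ through a summand of $R$. Therefore repeated use of (a) for $Y_i$, with (C2), shows that
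$$q:A=Y_i/Z_i\to Y_i/R\cong W/\tau Y_i$$
is cellular. The composite
$$Y_i\to A\xrightarrow{q}W/\tau Y_i\to W/\tau Z'\hookrightarrow\tau S'$$
is nonzero, so it spans the one-dimensional space $\mathrm{Hom}(Y_i,\tau S')$. Hence
$$\Omega=\mathrm{Gr}_f(A)\setminus\mathrm{Gr}_f\big(q^{-1}(\tau Z'/\tau Y_i)\big).$$
This is paved by (c) for $W$ and (C3).

**(b)** Enlarge $J$ to a maximal admissible set, putting $Z_j=0$ at the new indices. By (a) and (C3), we may assume $Z=\bigoplus_{j\in J}Y_j$.

Let $L=I\setminus J$. By (P2), $L$ is minimal such that $W\to\bigoplus_{l\in L}Y_l$ is injective, and $X/Z$ is the cokernel of this map. By Lemma 5.1, $L$ has one or two elements.

If $L=\{l\}$, then $X/Z\cong Y_l/W$, a quotient of $Y_l$ by a standard submodule.

If $L=\{l,m\}$, then neither $W\to Y_l$ nor $W\to Y_m$ is injective. Being irreducible, both are surjective. Thus
$$X/Z\cong(W/K_l\oplus W/K_m)/W\cong W/(K_l\oplus K_m),$$
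and $K_l\oplus K_m$ is standard by Lemma 5.1. In either case, (b) follows by induction.

**(c)** The map $X\to X/Y_i$ is cellular by (a), and its target has (C) by (b). Hence $Y_i\trianglelefteq X$.

Now suppose $Z_i=Y_i$, and put $J'=J\setminus\{i\}$. The same argument, applied to $X/Y_i\to X/\bigoplus_{j\in J}Y_j$, gives
$$\bigoplus_{j\in J'}Y_j\trianglelefteq X/Y_i.$$
By induction and (C1), all $Y_j$ and $Z_j$ have (C), and $Z_j\trianglelefteq Y_j$. By (P1), there are no extensions among these modules. If $F$ is any direct sum of them, (C4) and (C3) therefore show that $F$ has (C) and that
$$F\oplus Z_j\trianglelefteq F\oplus Y_j.$$
Replacing one summand at a time gives $\bigoplus_{J'}Z_j\trianglelefteq\bigoplus_{J'}Y_j$. Transitivity completes the proof. ∎

*Proof of Theorem B.* Taking $Z=0$ in Proposition 5.2(b) shows that every $\tau^{-m}P_x$ on $\Gamma$ has (C).

Let $S_x$ be simple, and suppose $\tau^{-m}S_x\ne0$ with $m\ge0$. Then no $\tau^{-j}S_x$ with $0\le j<m$ is injective. So the sequence
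$$0\to\tau^{-m}\operatorname{rad}P_x\to\tau^{-m}P_x\to\tau^{-m}S_x\to0$$
is exact. Its first term is a standard submodule of the second, so $\tau^{-m}S_x$ has (C).

By §5.2, these results descend to $Q$. Vector space duality preserves (C), exchanges projectives with injectives, and exchanges $\tau$ with $\tau^{-1}$. This proves the first assertion.

The indecomposable summands of a preprojective or preinjective representation can be ordered so that $\mathrm{Ext}^1$ vanishes in one direction. Such a representation therefore has (C), by (C4) and (C3). The excluded quivers of finite or affine type are covered by [CEFR]. This leaves only the wild trees with exactly three leaves. ∎
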